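\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{RHP}[thm]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\mathrm e}
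\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}

\title{\bf Arbitrary-genus dark soliton gases without local parametrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Wang, Yan and Zhu showed that a dark soliton gas of the defocusing nonlinear Schr\"odinger equation, with spectrum on $N$ arcs, is described for large space and long time by finite-gap solutions of genus at most $N$. We give a simpler proof, with the same regions, leading terms and error bounds. It uses no Airy or Bessel parametrix, no vanishing lemma and no small-norm theory. All endpoints of the spectrum are treated by one scalar estimate, which follows from Hilbert's inequality. The moving endpoint reduces to the same estimate as the fixed ones by averaging over the cube roots of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger (NLS) equation on a unit background,
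\begin{equation}\label{dNLS}
iq_t+q_{xx}-2(|q|^2-1)q=0 .
\end{equation}
Its dark solitons are labelled by points $\e^{i\theta}$ of the upper unit semicircle and travel with velocity $2\cos\theta$; see \cite{CJ}. A dark soliton gas arises when the number of solitons tends to infinity and their labels fill prescribed arcs.

Soliton gases go back to Zakharov's kinetic theory \cite{Z}. Starting from the primitive potentials of \cite{DZZ}, Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} described a KdV gas by a Riemann--Hilbert problem (RHP) and found its asymptotics by the Deift--Zhou method \cite{DZ}. Genus two was treated in \cite{WZZ}. Bertola, Wang, Yan and Zhu \cite{BWYZ} constructed the dark gas for \eqref{dNLS} and obtained its asymptotics in arbitrary genus. Yan, Geng and Chen \cite{YGC} then studied a dark gas with two densities.

These asymptotic analyses control the error through local parametrices. In \cite{BWYZ} a Bessel parametrix \cite{KMVV} is built at each fixed endpoint and an Airy parametrix \cite{DKMVZ} at the moving one. Both are matched to a theta-function model, and small-norm theory is applied to the remainder. Piorkowski \cite{P} showed that local parametrices can be avoided if an a priori $L^p$ bound for the exact solution is supplied; the resulting rate depends on that bound.

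\paragraph{Description of results.}
We reprove the asymptotic theorems of \cite{BWYZ}. The main observation is that the jump relation near an endpoint gives, by positivity alone, both the a priori bound and the full rate $\mathcal O(t^{-1})$. No local problem has to be solved.

Let $\eta_1,\dots,\eta_{2N}$ lie on the unit circle, with $0<\arg\eta_1<\dots<\arg\eta_{2N}<\pi$, and let $\gamma$ be the union of the closed arcs from $\eta_{2j-1}$ to $\eta_{2j}$. The density $r$ is analytic near $\gamma$ and positive on $\gamma$. (Positivity is the sign condition for regular dark solitons. It is implicit in \cite{BWYZ}, where $\ln r$ produces real phases.) The gas $q(x,t)$ is defined by RHP \ref{rhp} and formula \eqref{rec} below. We use the variable $k=(z+z^{-1})/2$ and put
\[
k_0=1,\qquad k_j=\re\eta_j,\qquad \cK=\bigcup_{j=1}^N[k_{2j},k_{2j-1}].
\]
Functions on $\gamma$ are also regarded as functions on $\cK$. Real intervals are oriented from left to right, and the subscripts $\pm$ denote limits from above and below.

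For $1\le\ell\le N$ and $\alpha\in[k_{2\ell},k_{2\ell-1})$, let $E=\cK\cap[\alpha,1]$. We call its $\ell$ components \emph{bands}. The components $G_j=(c_j,d_j)$, $0\le j\le\ell$, of $(-1,1)\setminus E$ are the \emph{gaps}. They are numbered from right to left, so $G_\ell=(-1,\alpha)$. Set
\[
|G|=\sum_{j=0}^\ell(d_j-c_j)=\alpha+1+\sum_{j=0}^{\ell-1}(k_{2j}-k_{2j+1}),\qquad
\cR(k)=\prod_{j=0}^\ell\sqrt{(k-c_j)(k-d_j)},
\]
where each root is cut along its gap and behaves like $k$ at infinity. Let $P,Q$ be the real polynomials with
\begin{equation}\label{PQ}
\frac P\cR=1+\mathcal O(k^{-2}),\qquad \frac Q\cR=4k+\mathcal O(k^{-2}),\qquad
\int_{G_j}\frac{P\,dk}{\cR_+}=\int_{G_j}\frac{Q\,dk}{\cR_+}=0\quad(0\le j\le\ell).
\end{equation}
Define
\begin{equation}\label{phi}
\varphi(k)=\int_1^k\frac{xP-tQ}{\cR}\,ds,\qquad g=\varphi-(x-2kt)\sqrt{k^2-1},\qquad
\Omega_j=-(\varphi_++\varphi_-)\big|_{G_j}.
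\end{equation}
The constants $g_\infty=g(\infty)$ and $\bm\Omega=(\Omega_1,\dots,\Omega_\ell)$ are real and linear in $(x,t)$, and $\Omega_0=0$.

Let $\bm\omega=(\omega_1,\dots,\omega_\ell)$ be the holomorphic differentials on the surface of $\cR$, normalized on the clockwise loops around $G_1,\dots,G_\ell$. The period matrix, Abel map and theta function are
\[
\tau_{mj}=2\int_{E\cap[d_j,1]}\omega_m,\qquad \bm J(k)=\int_1^k\bm\omega,\qquad
\Theta(\bm u)=\sum_{\bm n\in\mathbb Z^\ell}\e^{\pi i\bm n^T\bm\tau\bm n+2\pi i\bm n^T\bm u}.
\]
The path for $\bm J$ lies in $\C\setminus[-1,1]$. Both $\bm\tau$ and $\bm J_\infty=\bm J(\infty)$ are purely imaginary. The density enters through the real vector $\bm\Delta=2i\int_E\ln r\;\bm\omega$ and the Szeg\H{o} function
\begin{equation}\label{delta}
\delta(k)=\exp\left\{-\frac{\cR(k)}{2\pi i}\left[\int_E\frac{\ln r(s)\,ds}{\cR(s)(s-k)}
+\sum_{j=1}^\ell\int_{G_j}\frac{i\Delta_j\,ds}{\cR_+(s)(s-k)}\right]\right\},\qquad\delta_\infty=\delta(\infty).
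\end{equation}
The genus-$\ell$ finite-gap wave attached to $E$ is
\begin{equation}\label{qE}
q_E(x,t)=\frac{|G|}{2}\,\e^{-2ig_\infty}\delta_\infty^{-2}\,
\frac{\Theta(2\bm J_\infty-\bm v)}{\Theta(2\bm J_\infty)}\,\frac{\Theta(\bm 0)}{\Theta(\bm v)},\qquad
\bm v=\frac{\bm\Omega+\bm\Delta}{2\pi}.
\end{equation}

\paragraph{Large-space behaviour.}
At $t=0$ the gas connects the background to the wave of maximal genus.

\begin{thm}[{\cite[Theorem 1.1]{BWYZ}}]\label{T1}
The initial potential has the following asymptotics.
\begin{enumerate}
\item As $x\to+\infty$, $q(x,0)=1+\mathcal O(\e^{-cx})$ for some $c>0$.
\item As $x\to-\infty$, $q(x,0)=q_\cK(x,0)+\mathcal O(|x|^{-1})$.
\end{enumerate}
\end{thm}

\paragraph{Long-time behaviour.}
The regions are described by three velocities:
\begin{equation}\label{VUW}
V(k)=\frac{Q(k)}{P(k)},\qquad
U(k)=\int_\alpha^k\frac{Q\,ds}{\cR_+}\bigg/\int_\alpha^k\frac{P\,ds}{\cR_+}\quad(k\in G_\ell),\qquad
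W_\ell(\alpha)=V(\alpha).
\end{equation}
Here $P,Q,\cR$ themselves depend on $\alpha$. Taking $\alpha=k_{2\ell}$, put
\begin{equation}\label{xis}
\xi_{2\ell}=V(k_{2\ell})\quad(1\le\ell\le N),\qquad
\xi_{2\ell+1}=U(k_{2\ell+1})\quad(0\le\ell<N),\qquad \xi_{2N+1}=-\infty.
\end{equation}
The case $\ell=0$ means $E=\emptyset$ and $\alpha=1$. Then $P=k$, $Q=4k^2-2$ and $U=2k$, so $\xi_1=2\re\eta_1$.

\begin{thm}[{\cite[Theorem 1.2]{BWYZ}}]\label{T2}
We have $\xi_1>\xi_2>\dots>\xi_{2N}$. Let $t\to+\infty$ with $\xi=x/t$ fixed.
\begin{enumerate}
\item Planar region. If $\xi>\xi_1$, then $q=1+\mathcal O(\e^{-ct})$ for some $c>0$.
\item Modulated genus-$\ell$ region. If $\xi_{2\ell}<\xi<\xi_{2\ell-1}$, the Whitham equation $W_\ell(\alpha)=\xi$ has exactly one solution $\alpha\in(k_{2\ell},k_{2\ell-1})$, and
\[
q(x,t)=q_E(x,t)+\mathcal O(t^{-1}),\qquad E=\cK\cap[\alpha,1].
\]
\item Unmodulated genus-$\ell$ region. If $\xi_{2\ell+1}<\xi<\xi_{2\ell}$, the same formula holds with $\alpha=k_{2\ell}$.
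\end{enumerate}
\end{thm}

In genus one, the amplitude and the Whitham equation reduce to the elliptic formulas of \cite[Theorem 1.3]{BWYZ}.

\begin{thm}\label{T3}
For $\ell=1$, put
\[
\rho_1=\frac{(2+k_1-\alpha)^2}4,\quad \rho_3=\frac{(k_1+\alpha)^2}4,\quad
m^2=\frac{(1-k_1)(1+\alpha)}{(1+k_1)(1-\alpha)},\quad x_0=-\frac1{2\pi}\int_E\frac{\ln r}{|\cR|}\,dk,
\]
and let $\sK,\sE$ be the complete elliptic integrals of modulus $m$. Then
\begin{gather}
|q_E|^2=\rho_1-(\rho_1-\rho_3)\dn^2\Big(\sqrt{\rho_1-\rho_3}\,\big(x-(k_1+\alpha)t+x_0\big)-\sK;\,m\Big),\label{dn}\\
W_1(\alpha)=k_1+\alpha+\frac{2(k_1-\alpha)(1+\alpha)\sK}{(k_1-\alpha)\sK-(1+k_1)\sE}.\label{W1}
\end{gather}
\end{thm}

\begin{rmk}
In the notation of \cite{BWYZ}, $\alpha=\re\alpha_\ell$, $d\varphi_\ell^{(1)}=2P\,dk/\cR$ and $d\varphi_\ell^{(2)}=Q\,dk/\cR$. Our $g_\infty$ and $\bm\Omega$ include the factor $t$ or $x$ that is written separately there. That paper also gives a second expression for the genus-one leading term, on a curve over the $z$-plane, which we do not rederive.
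\end{rmk}

\begin{rmk}
We keep from \cite{BWYZ} the $g$-function, the Szeg\H{o} function and the model solution, since these make up the leading term. The model is the classical one of \cite{DIZ,DKMVZ}. We also keep the opening of lenses, as the single substitution \eqref{lens}. The two parametrices and their matching are replaced by Lemma \ref{scalar}, and small-norm theory by the local integrability of $1/|k|$ in the plane.

Several ingredients have precedents. Stieltjes integral equations like \eqref{stieltjes} were used by Boyd \cite{B} for modified Bessel functions, and by Wong and Zhao \cite{WZ} to solve a model RHP. Piorkowski and Teschl \cite{PT} rewrite a vector model problem as a scalar problem on a double cover; we do this locally for the exact solution. The scalar form of RHP \ref{rhp} follows the idea of \cite{DZZ}. The zero counting and the monotonicity of $W_\ell$ follow Levermore \cite{L} and \cite[Appendix B]{BWYZ}, and the monotonicity of $V$ is also proved in \cite{YGC}.
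\end{rmk}

Section \ref{S2} constructs the gas. Sections \ref{S3} and \ref{S4} prove Theorems \ref{T2} and \ref{T1}. Appendix \ref{A} treats genus one, Appendix \ref{B} solves the Whitham equation, and Appendix \ref{C} contains the endpoint estimate. As in \cite{BWYZ}, the transition rays $\xi=\xi_j$ are not considered.

\section{The defocusing NLS soliton gas}\label{S2}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\Phi=x(z-z^{-1})-t(z^2-z^{-2})$. The weight $w=r\e^{i\Phi}$ is positive on $\gamma$, where
\begin{equation}\label{w}
w=r\exp\big(-2\sqrt{1-k^2}\,(x-2kt)\big).
\end{equation}
The following problem is the definition of the gas in \cite{BWYZ}, with the usual endpoint condition made explicit.

\begin{RHP}\label{rhp}
Find a $2\times2$ matrix $M(z)$ with these properties.
\begin{enumerate}
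\item $M$ is holomorphic off $\gamma\cup\bar\gamma\cup\{0\}$, with at most logarithmic growth at the ends of the arcs.
\item $M=\mathbb I+\mathcal O(z^{-1})$ at infinity, and $M=\sigma_1/z+\mathcal O(1)$ at zero.
\item $M(z)=z^{-1}M(z^{-1})\sigma_1=\sigma_1\overline{M(\bar z)}\sigma_1$.
\item The limits from inside and outside the unit circle satisfy
\[
M_{\rm in}=M_{\rm out}\begin{pmatrix}1&0\\-iw(z)&1\end{pmatrix}\ \text{on }\gamma,\qquad
M_{\rm in}=M_{\rm out}\begin{pmatrix}1&iw(\bar z)\\0&1\end{pmatrix}\ \text{on }\bar\gamma.
\]
\end{enumerate}
\end{RHP}

The potential is
\begin{equation}\label{rec}
q(x,t)=\lim_{z\to\infty}zM_{21}(z)=M_{22}(0).
\end{equation}

\begin{pro}\label{exist}
RHP \ref{rhp} has a unique solution, and $|q-1|\le\frac1{2\pi}\int_\gamma w\,|dz|$.
\end{pro}

\begin{proof}
The first symmetry says that the columns satisfy $M_1(z)=z^{-1}M_2(z^{-1})$. Given this, the Sokhotski--Plemelj formula makes (1), (2) and (4) equivalent to
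\begin{equation}\label{inteq}
M_2(z)+\frac1{2\pi}\int_\gamma\frac{i}{z-\bar s}\,M_2(s)\,w(s)|ds|=\binom{1/z}{1}.
\end{equation}
For $z,s\in\gamma$ we have $i/(z-\bar s)=\int_0^\infty\e^{izp}\,\overline{\e^{isp}}\,dp$. So the integral operator is bounded and nonnegative on $L^2(\gamma,w|ds|)$. Hence \eqref{inteq} has a unique solution on $\gamma$, with $\|M_{22}\|\le\|1\|$, and the equation extends it analytically. The second symmetry follows from uniqueness. For the bound, set $z=0$ in \eqref{inteq} and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Long-time asymptotic behaviour}\label{S3}

\subsection{Planar region}

If $\xi>2k_1$, then \eqref{w} gives $w=\mathcal O(\e^{-ct})$ on $\gamma$. Proposition \ref{exist} proves Theorem \ref{T2}(1).

\subsection{Modulated and unmodulated regions: the $g$-function}

A real polynomial whose integral against $dk/\cR_+$ over a gap vanishes has a zero in that gap. Hence a polynomial of degree less than $\ell$ with vanishing integrals over $G_0,\dots,G_{\ell-1}$ is zero. The expansions in \eqref{PQ} fix $P,Q$ up to polynomials of degree less than $\ell$, so these $\ell$ gap conditions determine them uniquely and smoothly in $\alpha$. The condition on $G_\ell$ follows because there is no residue at infinity.

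\begin{lem}\label{vel}
For $\ell\ge1$ and every $\alpha$, the following hold.
\begin{enumerate}
\item $P/\cR>0$ in the interior of $E$, and $p(k):=\im\int_\alpha^kP\,ds/\cR_+>0$ on $G_\ell$.
\item $V$ is strictly increasing on $E\cup\{-1\}$, and $V'>0$ there.
\item $U$ is strictly increasing on $G_\ell$, and $U<V(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $P=\prod_{j=0}^\ell(k-p_j)$ with $p_j\in G_j$. Each quotient $(k-p_j)/\sqrt{(k-c_j)(k-d_j)}$ is positive on $\R\setminus\overline{G_j}$, which gives the first claim. Thus $\int_\alpha^kP\,ds/\cR$ behaves like a positive multiple of $(k-\alpha)^{1/2}$, and $p>0$ just to the left of $\alpha$. Since $p$ vanishes at both ends of $G_\ell$ and has only one critical point, it stays positive.

(2) Let $k'\in E\cup\{-1\}$. The polynomial $Q-V(k')P$ has degree $\ell+2$. It vanishes at $k'$ and at a point $s_j$ of each gap. Therefore
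\begin{equation}\label{factor}
V(k)-V(k')=4(k-k')\prod_{j=0}^\ell\frac{k-s_j}{k-p_j},
\end{equation}
and the product is positive for real $k$ outside the gaps.

(3) Suppose that $U$ takes a value $\xi$ twice. Then $\int_\alpha^k(Q-\xi P)\,ds/|\cR|$ vanishes at four points of $\overline{G_\ell}$. So $Q-\xi P$ has three zeros in $G_\ell$ and one in each other gap, which exceeds its degree. Hence $U$ is strictly monotone. By l'H\^opital's rule its limits at $-1$ and $\alpha$ are $V(-1)<V(\alpha)$.
\end{proof}

\begin{pro}\label{whitham}
$W_\ell$ is an increasing bijection from $[k_{2\ell},k_{2\ell-1})$ onto $[\xi_{2\ell},\xi_{2\ell-1})$.
\end{pro}

The proof is in Appendix \ref{B}. With Lemma \ref{vel}(3), it gives $\xi_{2\ell+1}<\xi_{2\ell}<\xi_{2\ell-1}$. We now isolate the properties of the phase that the error estimate needs.

\begin{defi}\label{adm}
The set $E$ is \emph{admissible} for a direction $(x_*,t_*)$ if the function $\varphi_*$, given by \eqref{phi} at $(x_*,t_*)$, satisfies the following.
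\begin{enumerate}[label=(\alph*)]
\item $\varphi_*'<0$ in the interior of $E$.
\item $x_*P-t_*Q$ is nonzero at the endpoints of $E$ that are endpoints of $\cK$ (\emph{hard edges}). If $\alpha>k_{2\ell}$, it has a simple zero at $\alpha$ (the \emph{soft edge}).
\item $\im\varphi_{*+}>0$ on $\cK\setminus E$.
\end{enumerate}
\end{defi}

\begin{lem}\label{signs}
The sets $E$ in Theorem \ref{T2}\textup{(2)} and \textup{(3)} are admissible for $(\xi,1)$.
\end{lem}

\begin{proof}
We have $\varphi_*'=(\xi-V)P/\cR$ on $E$, and $\im\varphi_{*+}=(\xi-U)p$ on $G_\ell\supset\cK\setminus E$. In a modulated region $\xi=V(\alpha)$. In an unmodulated region $\xi<V(\alpha)$, and either $\cK\setminus E$ is empty or $\xi>U(k_{2\ell+1})=\max_{\cK\setminus E}U$. Now apply Lemma \ref{vel}.
\end{proof}

\subsection{The model problem}

We construct a matrix $M^E$ whose potential is $q_E$. Put
\[
\beta=\prod_{j=0}^\ell\Big(\frac{k-d_j}{k-c_j}\Big)^{1/4},\quad
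A=\frac{\beta^{-1}+\beta}2,\quad B=\frac{\beta^{-1}-\beta}2,\quad
\vartheta(\bm u)=\frac{\Theta(\bm 0)\,\Theta(\bm u-\bm v)}{\Theta(\bm v)\,\Theta(\bm u)},
\]
with principal roots. Since $\bm\tau$ is purely imaginary, Poisson summation gives $\Theta>0$ on $\R^\ell$. Define
\[
F(k)=\begin{pmatrix}
A\,\vartheta(\bm J-\bm J_\infty)&B\,\vartheta(-\bm J-\bm J_\infty)\\
B\,\vartheta(\bm J+\bm J_\infty)&A\,\vartheta(-\bm J+\bm J_\infty)
\end{pmatrix}.
\]

\begin{lem}\label{model}
$F$ is holomorphic off the closed gaps, with $\det F=1$, $F(\infty)=\mathbb I$ and
\begin{equation}\label{Fjump}
F_+=-iF_-\sigma_1\e^{-2\pi iv_j\sigma_3}\quad\text{on }G_j\qquad(v_0=0).
\end{equation}
Uniformly in $\bm v\in\R^\ell$, it is $\mathcal O(|k-e|^{-1/4})$ near each branch point $e$ and bounded elsewhere.
\end{lem}

\begin{proof}
We use Riemann's theorem \cite[Section VI.3]{FK} in the following form. There is a vector $\bm K$ such that, if $\Theta(\bm J(\cdot)-\bm c)$ is not identically zero on the surface, its zero divisor is the unique effective divisor of degree $\ell$ with Abel image $\bm c-\bm K$.

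Let $\bm e_j$ be the standard basis vectors. For $1\le j\le\ell$, the point $\bm J_+(d_j)=\frac12(\bm e_j+\dots+\bm e_\ell-\bm\tau\bm e_j)$ is an odd half-period, so $\Theta$ vanishes there. Since $\Theta(\bm 0)>0$, the case $\bm c=\bm 0$ gives $-\bm K\equiv\sum_j\bm J(d_j)$.

The meromorphic function $\beta^2$ has degree $\ell+1$ and zeros $d_0,\dots,d_\ell$. On each band of the first sheet it runs from $0$ to $\infty$. So it equals $1$ at infinity and at one point $\nu_j$ of each band, and Abel's theorem gives $\sum_j\bm J(\nu_j)\equiv-\bm J_\infty-\bm K$. The function $\Theta(\bm J+\bm J_\infty)$ is nonzero at the second point over infinity. Hence its zeros are exactly the $\nu_j$, on the first sheet, where $B$ cancels them. Its values on the second sheet, $\Theta(-\bm J(k)+\bm J_\infty)$, never vanish. As $\Theta$ is even, $F$ has no poles.

On $E$ we have $\bm J_+-\bm J_-\in\mathbb Z^\ell$, so $F$ has no jump there. On $G_j$, with $\bm e_0=\bm 0$,
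\[
A_+=-iB_-,\quad B_+=-iA_-,\quad \bm J_++\bm J_-=-\bm\tau\bm e_j .
\]
Together with $\vartheta(\bm u\pm\bm\tau\bm e_j)=\e^{\pm2\pi iv_j}\vartheta(\bm u)$, these give \eqref{Fjump}. The bounds follow from those for $\beta^{\pm1}$, and are uniform by continuity and periodicity in $\bm v$. Liouville's theorem gives $\det F=1$.
\end{proof}

The choice of $\bm\Delta$ makes the bracket in \eqref{delta} of order $k^{-\ell-1}$ at infinity. At a branch point $e$ it is $\mathcal O(|k-e|^{-1/2})$. Thus $\ln\delta$ is bounded. It is imaginary on $(1,\infty)$, so $|\delta_\infty|=1$. By \eqref{phi} and the Sokhotski--Plemelj formula, the function $S=\e^{ig}\delta$ satisfies
\begin{equation}\label{Sjump}
\ln S_+-\ln S_-=-\ln w\ \text{ on }E,\qquad \ln S_++\ln S_-=-2\pi iv_j\ \text{ on }G_j,\qquad|S(\infty)|=1.
\end{equation}
Hence $X=S(\infty)^{\sigma_3}FS^{-\sigma_3}$ has $X_+=X_-w^{\sigma_3}$ on $E$ and $X_+=-iX_-\sigma_1$ on the gaps. Set
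\[
M^E(z)=(1-z^{-2})^{1/2}X(k(z))\quad(|z|>1),\qquad M^E(z)=z^{-1}M^E(z^{-1})\sigma_1\quad(|z|<1).
\]
On the upper semicircle the outer and inner limits are $(1-z^{-2})^{1/2}$ times $X_+$ and $-iX_-\sigma_1$, respectively. So $M^E$ has no jump over the gaps, while
\begin{equation}\label{MEjump}
M^E_{\rm in}=-iM^E_{\rm out}\,w^{-\sigma_3}\sigma_1\quad\text{on the part of $\gamma$ over }E.
\end{equation}
Since $B\sim|G|/(4k)$ and $z\sim2k$, we have $\lim_{z\to\infty}zM^E_{21}=q_E$.

\subsection{Comparison with the model}

\begin{pro}\label{compare}
If $E$ is admissible for $(x_*,t_*)$, then $q=q_E+\mathcal O(T^{-1})$ at $(x,t)=T(x_*,t_*)$ as $T\to+\infty$.
\end{pro}

By Proposition \ref{whitham} and Lemma \ref{signs}, this completes the proof of Theorem \ref{T2}. We prove it in the rest of this section. The positive constants $C,c$ do not depend on $T$.

\paragraph{The error vector.}
The row $\cE=(M_{21},M_{22})(M^E)^{-1}$ is invariant under $z\mapsto1/z$, so it is a function of $k$. Its isolated singularities at $\pm1$ are $\mathcal O(|k\mp1|^{-1/2})$, hence removable. Thus $\cE$ is holomorphic off $\cK$, and
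\begin{equation}\label{Einf}
\cE(\infty)=(0,1),\qquad q-q_E=2\lim_{k\to\infty}k\,\cE_1(k).
\end{equation}
In a small fixed neighbourhood $\cU$ of $\cK$, take $z=k+i\sqrt{1-k^2}$. Then $\im k>0$ corresponds to $|z|>1$. Write
\[
(y,u)=(M_{21},M_{22})\,w^{-\sigma_3/2},\qquad\Psi=M^Ew^{-\sigma_3/2},\qquad\text{so that}\quad\cE=(y,u)\Psi^{-1}.
\]
The functions $u$, $y$ and $\Psi$ are holomorphic in $\cU$, $\cU\setminus\cK$ and $\cU\setminus E$, respectively. By RHP \ref{rhp} and \eqref{MEjump},
\begin{equation}\label{jumps}
y_+-y_-=iu\ \text{ on }\cK,\qquad\Psi_+=i\Psi_-\sigma_1\ \text{ on }E.
\end{equation}

Let $h=\pm\im\varphi_*$ for $\pm\im k>0$. It extends harmonically across the gaps, because $\varphi_{*+}+\varphi_{*-}$ is a real constant on each. For $\pm\im k>0$, the matrix $\Psi\e^{\pm iT\varphi_*\sigma_3}$ differs from $F$ only by factors that are uniformly bounded, together with their inverses. Therefore
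\begin{equation}\label{bound}
\Psi\e^{-Th\sigma_3}\text{ and its inverse are bounded in $\cU$ away from the edges, uniformly in }T.
\end{equation}

\paragraph{Local coordinates and lenses.}
By (a) and the Cauchy--Riemann equations, $h<0$ on both sides of the interior of $E$. Let $n=1$ at a hard edge and $n=3$ at the soft edge. By (b), the equation
\[
\varepsilon^2\zeta^n=-(\varphi_*(k)-\varphi_*(e))^2
\]
defines a conformal coordinate $\zeta$ at the edge $e$, real on $\R$ and negative on the band. Let $D_e(R)=\{|\zeta|^{n/2}<R\}$. Fix $\varepsilon>0$ so small that the discs $D_e(5)$ have disjoint closures in $\cU$, containing no endpoint of $\cK$ other than $e$. In $D_e(5)$ we have $h=\pm\varepsilon\re\zeta^{n/2}$, and the sign of $h$ beside the band gives
\begin{equation}\label{lambda}
h=-\varepsilon\re\lambda(\zeta^{1/2}),\qquad
\lambda(\sigma)=\begin{cases}\sigma&\text{at a hard edge},\\-\sigma^3&\text{at the soft edge}.\end{cases}
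\end{equation}

Let $L$ be the union of the discs $D_e(5)$ at the hard edges, the sector $|\arg\zeta|>2\pi/3$ of $D_\alpha(5)$ at the soft edge, and a thin strip along the rest of $E$. Then $\overline L\cap\cK=E$, and $h<0$ on $\overline L\setminus E$. Put
\begin{equation}\label{lens}
\tilde u=\begin{cases}u\pm iy&\text{in }L\cap\{\pm\im k>0\},\\u&\text{outside }L,\end{cases}
\qquad\tilde\cE=(y,\tilde u)\Psi^{-1},
\end{equation}
and let $\tilde\cE=\cE$ outside $\cU$. By \eqref{jumps},
\begin{equation}\label{same}
(y,\tilde u)_+=i(y,\tilde u)_-\sigma_1\quad\text{on }E.
\end{equation}
This is the jump of $\Psi$, so $\tilde\cE$ is holomorphic across the interior of $E$. Its jumps lie on $\Gamma=\Gamma_1\cup\Gamma_2$, where
\[
\Gamma_1=\partial L\cup\big((L\cap\R)\setminus E\big),\qquad\Gamma_2=\cK\setminus E.
\]
On $\Gamma_1$ the jump of $(y,\tilde u)$ is $\pm(0,iy)$ or $\pm(0,2iy)$. On $\Gamma_2$ it is $(iu,0)$.

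\paragraph{The estimate.}
We bound everything in terms of the area integral
\[
\cN=\iint_{\cU\setminus\bigcup_eD_e(1)}|\tilde\cE| .
\]
It is finite for each $T$, since $y$ has at most logarithmic singularities. The next lemma is proved in Appendix \ref{C}.

\begin{lem}\label{edge}
For large $T$ and each edge $e$, there is a row $\cE_e$, holomorphic in $D_e(2)$, with
\[
\int_{\partial D_e(1)}|\tilde\cE-\cE_e|\,|dk|+\int_{\Gamma\cap D_e(2)\setminus D_e(1)}|\tilde\cE_+-\tilde\cE_-|\,|dk|\le\frac{C\cN}T.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{compare}]
Consider first the parts of $\Gamma$ outside the discs $D_e(2)$. In a fixed neighbourhood of this part of $\Gamma_1$, the function $|y|\e^{-Th}$ is subharmonic, and it is at most $C|\tilde\cE|$ by \eqref{bound}. The sub-mean value inequality gives $|y|\e^{-Th}\le C\cN$ on the contour. In the same way $|u|\e^{Th}\le C\cN$ on $\Gamma_2$. On these contours $h\le-c$ and, by (c), $h\ge c$, respectively. So \eqref{bound} bounds the jump of $\tilde\cE$ on both by $C\cN\e^{-2cT}$.

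Now apply Cauchy's formula outside $\Gamma$ and the discs $D_e(1)$:
\[
\tilde\cE(k)=(0,1)+\int\frac{d\mu(s)}{s-k}.
\]
Here $2\pi i\,d\mu=(\tilde\cE_+-\tilde\cE_-)\,ds$ on $\Gamma\setminus\bigcup_eD_e(1)$, and $2\pi i\,d\mu=(\tilde\cE-\cE_e)\,ds$ on the clockwise curves $\partial D_e(1)$. We may subtract $\cE_e$ because its Cauchy integral vanishes outside the disc. By Lemma \ref{edge} and the preceding paragraph, $\mu$ has total variation $\|\mu\|\le C\cN/T$. The integral of $|s-k|^{-1}$ over $k\in\cU$ is bounded uniformly in $s$, so
\[
\cN\le C+C\|\mu\|\le C+C\cN/T.
\]
For large $T$ this gives $\cN\le C$. By \eqref{Einf}, $|q-q_E|\le2\|\mu\|\le C/T$.
\end{proof}

\section{Large-space asymptotics of the potential $q(x,0)$}\label{S4}

As $x\to+\infty$, formula \eqref{w} gives $w=\mathcal O(\e^{-cx})$, and Proposition \ref{exist} proves Theorem \ref{T1}(1).

For $x\to-\infty$, take $E=\cK$ and $(x_*,t_*)=(-1,0)$. Then $\varphi_*'=-P/\cR<0$ in the bands by Lemma \ref{vel}(1). All edges are hard, and $P$ vanishes at none of them. Condition (c) is empty. So $\cK$ is admissible, and Proposition \ref{compare} with $T=|x|$ proves Theorem \ref{T1}(2).

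\appendix

\section{The genus-one dark soliton gas}\label{A}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $b=\sqrt{\rho_1-\rho_3}=\sqrt{(1+k_1)(1-\alpha)}$ and $m'^2=1-m^2=2(k_1-\alpha)/b^2$. Reduction to Legendre form gives
\[
\omega=-\frac{ib}{4\sK}\frac{dk}{\cR},\qquad\tau=\frac{i\sK(m')}{\sK(m)},\qquad
\sn^2(2\sK J(k))=\frac{(1+k_1)(1-k)}{(1-k_1)(1+k)}.
\]
Integrating $(\ln S)\,\omega$ around $[-1,1]$ and using \eqref{Sjump}, we get $v=\frac i\pi\int_E\ln w\;\omega$. Since $\cR<0$ in the band, \eqref{w} yields
\begin{equation}\label{v1}
2\sK v=b\big(x-(k_1+\alpha)t+x_0\big).
\end{equation}

Recall that $v$ is real and $J_\infty$ is imaginary. The addition formula
$\theta_3(s+s')\theta_3(s-s')\theta_3^2(0)=\theta_3^2(s)\theta_3^2(s')+\theta_1^2(s)\theta_1^2(s')$
then turns \eqref{qE} into
\[
|q_E|^2=\tfrac14|G|^2\big(1+m^2m'^2\sd^2(4\sK J_\infty)\sd^2(2\sK v)\big).
\]
At $2\sK J_\infty$ we have $\sn^2=-\frac{1+k_1}{1-k_1}$, $\cn^2=\frac2{1-k_1}$ and $\dn^2=\frac2{1-\alpha}$. The duplication formula gives $\sd^2(4\sK J_\infty)=-4b^2/|G|^2$. Now \eqref{dn} follows from \eqref{v1} and the identities
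\[
\dn^2(s-\sK)=m'^2+m^2m'^2\sd^2s,\qquad\tfrac14|G|^2+b^2m'^2=\rho_1.
\]

By \eqref{v1}, $\Omega=\pi b(x-(k_1+\alpha)t)/\sK$. This is a period of $d\varphi$, so \eqref{rauch} below shows that $\partial_\alpha\Omega=0$ when $x/t=W_1(\alpha)$. Using $d\sK/dm=(\sE-m'^2\sK)/(mm'^2)$, we obtain
\[
\frac1{W_1(\alpha)-k_1-\alpha}=\partial_\alpha\ln\frac b\sK=\frac{(k_1-\alpha)\sK-(1+k_1)\sE}{2(k_1-\alpha)(1+\alpha)\sK},
\]
which is \eqref{W1}.
\end{proof}

\section{Proof of Proposition \ref{whitham}}\label{B}

\paragraph{Monotonicity.}
Let $Z=Q-\xi P$. Differentiate in $\alpha$ with $\xi$ fixed, at a point where $\xi=W_\ell(\alpha)$. We claim that
\begin{equation}\label{rauch}
\cR\,\partial_\alpha\Big(\frac Z\cR\Big)=\partial_\alpha Z+\frac{Z}{2(k-\alpha)}=0.
\end{equation}
The middle expression is a polynomial because $Z(\alpha)=0$. By \eqref{PQ}, its degree is less than $\ell$ and its integrals against $dk/\cR_+$ over the fixed gaps $G_0,\dots,G_{\ell-1}$ vanish. This proves the claim. At $k=\alpha$ it reads $\partial_\alpha Z=-\frac12\partial_kZ$. Differentiating $Z(\alpha)=(W_\ell(\alpha)-\xi)P(\alpha)$ now gives $W_\ell'(\alpha)=\frac12V'(\alpha)>0$.

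\paragraph{Endpoint values.}
We have $W_\ell(k_{2\ell})=\xi_{2\ell}$ by definition. Let $\alpha$ increase to $e=k_{2\ell-1}$, and mark with a hat the objects attached to the first $\ell-1$ full bands. By \eqref{factor},
\[
\frac{Q-W_\ell(\alpha)P}{\cR}=\Big(\frac{k-\alpha}{k-e}\Big)^{1/2}\,\frac{4\prod_{j=0}^\ell(k-s_j)}{\hat\cR},\qquad s_j\in G_j.
\]
Along a subsequence the $s_j$ converge, so the right side tends to $Y/\hat\cR$ for a polynomial $Y$. The expansions at infinity show that $W_\ell(\alpha)$ tends to a finite limit $\xi'$, with $Y/\hat\cR=4k-\xi'+\mathcal O(k^{-2})$.

On the gaps the square-root factor is at most $\sqrt2\,|k-e|^{-1/2}$. By dominated convergence, $Y/\hat\cR_+$ has zero integral over each of $G_0,\dots,G_{\ell-1}$ and over $(-1,e)$. The last two of these intervals make up $\hat G_{\ell-1}$, so $Y=\hat Q-\xi'\hat P$ by uniqueness. The vanishing of the integral over $G_{\ell-1}$ alone says that $\xi'=\hat U(e)=\xi_{2\ell-1}$. As $W_\ell$ is continuous and increasing, the proof is complete.\qed

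\section{Error estimate at the endpoints}\label{C}

\subsection{A scalar lemma}

We use Hilbert's inequality \cite[Theorem 316]{HLP}: for $\phi\in L^2(0,\infty)$,
\begin{equation}\label{hilbert}
0\le\int_0^\infty\!\!\int_0^\infty\frac{\phi(s)\overline{\phi(s')}}{s+s'}\,ds\,ds'\le\pi\|\phi\|^2.
\end{equation}
The lower bound holds because $1/(s+s')=\int_0^\infty\e^{-sp}\e^{-s'p}\,dp$.

\begin{lem}\label{scalar}
Let $-1\le\kappa\le2$ and $T\ge1$. Let $f$ be holomorphic in $\{|\lambda|<5\}\setminus(-5,0]$, with continuous boundary values on $(-5,0)$ that satisfy
\begin{equation}\label{sjump}
f_+(-s)-f_-(-s)=i\kappa\,\e^{-2Ts}f(s),\qquad0<s<5.
\end{equation}
Suppose that $f=a\lambda^{-1/2}+\mathcal O(|\lambda|^{-1/4})$ at zero for some $a\in\C$, and put $I=\iint_{1<|\lambda|<5}|f|$. Then there is a function $H$, holomorphic in $|\lambda|<2$, with
\begin{equation}\label{sbound}
\int_{|\lambda|=1}|f-H|\,|d\lambda|+\int_{-2}^0|f_+-f_-|\,d\lambda\le\frac{CI}T,
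\end{equation}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Multiplying \eqref{sjump} by $\sqrt s$ and letting $s\to0$ gives $-2ia=i\kappa a$. So $a=0$, and $\phi(s)=\e^{-Ts}f(s)$ belongs to $L^2(0,2)$.

Choose $R\in(3,4)$ with $\int_{|\lambda|=R}|f|\,|d\lambda|\le I$. Cauchy's formula in the slit disc of radius $R$ gives
\begin{equation}\label{stieltjes}
f(\lambda)+\frac\kappa{2\pi}\int_0^2\frac{\e^{-Ts}\phi(s)}{s+\lambda}\,ds=H(\lambda),
\end{equation}
where
\[
H(\lambda)=\frac1{2\pi i}\oint_{|s|=R}\frac{f(s)\,ds}{s-\lambda}-\frac\kappa{2\pi}\int_2^R\frac{\e^{-2Ts}f(s)}{s+\lambda}\,ds
\]
is holomorphic in $|\lambda|<2$. The mean value property gives $|f|\le I/\pi$ on $[2,4]$, so $|H|\le CI$ on $[0,2]$.

Multiply \eqref{stieltjes} by $\e^{-T\lambda}\overline{\phi(\lambda)}$ and integrate over $(0,2)$. By \eqref{hilbert} and $\kappa\ge-1$, the left side is at least $\frac12\|\phi\|^2$. The right side is at most $CI\,T^{-1/2}\|\phi\|$ in modulus. Hence
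\[
\|\phi\|\le CI\,T^{-1/2}.
\]
For $0\le s\le2$ we have $\int_{|\lambda|=1}|s+\lambda|^{-1}|d\lambda|\le C|s-1|^{-1/4}$. By \eqref{stieltjes} and \eqref{sjump}, the left side of \eqref{sbound} is therefore at most
\[
C\int_0^2\e^{-Ts}|s-1|^{-1/4}|\phi(s)|\,ds\le CT^{-1/2}\|\phi\|\le\frac{CI}T.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{edge}}

We work in the coordinate $\zeta$ on $D_e(5)$. If $\zeta$ decreases with $k$, we change the signs of $u$, $\tilde u$ and the second column of $\Psi$. This leaves $\tilde\cE$ unchanged. In either case, \eqref{jumps}, \eqref{lens} and \eqref{same} now hold with $\pm$ referring to $\im\zeta$.

\paragraph{Reduction to one function.}
For $\re\sigma>0$ and $\zeta=\sigma^2$, define
\begin{equation}\label{fold}
\psi(\sigma)=\sigma^{1/2}y(\zeta),\qquad\psi(-\sigma)=-\sigma^{1/2}\tilde u(\zeta).
\end{equation}
The two relations in \eqref{same}, $y_+=i\tilde u_-$ and $\tilde u_+=iy_-$, say precisely that $\psi$ is continuous across the two halves of the imaginary axis.

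On a ray from the origin, let $[\,\cdot\,]$ be the limit from the counterclockwise side minus the limit from the clockwise side. The remaining jumps are
\[
\begin{array}{ll}
\text{hard edge:}&[\tilde u]=2iy\ \text{ on }\zeta>0;\\[2pt]
\text{soft edge:}&[y]=i\tilde u\ \text{ on }\zeta>0,\qquad[\tilde u]=iy\ \text{ on }\arg\zeta=\pm2\pi/3.
\end{array}
\]
Thus $\psi$ jumps only on the $n$ rays where $\lambda(\sigma)<0$. There $[\psi](\sigma)=-i\kappa\psi(-\sigma)$, with $\kappa=2$ at a hard edge and $\kappa=1$ at the soft edge. Since $\lambda$ is odd, $f=\e^{\varepsilon T\lambda}\psi$ satisfies
\begin{equation}\label{fjump}
[f](\sigma)=-i\kappa\,\e^{2\varepsilon T\lambda(\sigma)}f(-\sigma)\quad\text{on these rays}.
\end{equation}
For $\re\sigma>0$ we have
\begin{equation}\label{unfold}
\tilde\cE=\sigma^{-1/2}\big(f(\sigma),-f(-\sigma)\big)\,\e^{-\varepsilon T\lambda(\sigma)\sigma_3}\Psi^{-1}.
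\end{equation}
By \eqref{bound} and \eqref{lambda}, the matrix $\e^{-\varepsilon T\lambda\sigma_3}\Psi^{-1}$ and its inverse are uniformly bounded for $1\le|\lambda|\le5$. In particular, the area integral of $|f|$ over this annulus is at most $C\cN$.

\paragraph{Hard edge.}
Here $\lambda=\sigma$, and $f$ is bounded at zero because $y$ grows at most logarithmically. On the negative axis $[f]=f_--f_+$. So \eqref{fjump} is \eqref{sjump} with $\kappa=2$ and with $\varepsilon T$ in place of $T$. Let $H$ be the function given by Lemma \ref{scalar}.

\paragraph{Soft edge.}
Relation \eqref{fjump} is invariant under rotation by $2\pi/3$. Write
\[
f(\sigma)=f_0(\lambda)+\sigma f_1(\lambda)+\sigma^2f_2(\lambda),\qquad
\sigma^jf_j(\lambda)=\frac13\sum_{\chi^3=1}\chi^{-j}f(\chi\sigma).
\]
Each $f_j$ is holomorphic in the slit $\lambda$-disc. It satisfies \eqref{sjump} with $\kappa=(-1)^j$ and parameter $\varepsilon T$, and its integral $I$ is at most $C\cN$.

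It remains to check the behaviour at zero, for fixed $T$. Since $\alpha$ is interior to $\cK$, relation \eqref{jumps} continues $y$ analytically from each half-disc to the whole disc. In each sector between the rays, $\psi$ is a constant times a branch of $\sigma^{1/2}$ times either $u$ or one of these two continuations. So $f=\mathrm{const}\cdot\sigma^{1/2}+\mathcal O(|\sigma|^{5/2})$ in each sector, and
\[
f_0,\ f_1=\mathcal O(|\lambda|^{-1/6}),\qquad f_2=a\lambda^{-1/2}+\mathcal O(|\lambda|^{1/6}).
\]
Lemma \ref{scalar} therefore applies to each $f_j$ and gives functions $H_j$. Put $H(\sigma)=\sum_j\sigma^jH_j(\lambda)$.

\paragraph{Conclusion.}
At either kind of edge, $H$ is holomorphic in $\sigma$ for $|\lambda|<2$. The $L^1$ norms of $f-H$ on $|\lambda|=1$, and of $[f]$ on the rays with $1<|\lambda|<2$, are at most $C\cN/T$.

Define $\cE_e$ by \eqref{unfold} with $H$ in place of $f$. Since $\e^{-\varepsilon T\lambda}H$ is continuous across the imaginary axis, the row $\cE_e\Psi$ satisfies \eqref{same}. Hence $\cE_e$ has no jump on the band. Its isolated singularity at $e$ is $\mathcal O(|\zeta|^{-1/2})$, so it is removable. The uniform bound on the matrix in \eqref{unfold} carries the two $L^1$ estimates over to $\tilde\cE-\cE_e$ and to the jump of $\tilde\cE$. This proves Lemma \ref{edge}.\qed

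\end{document}
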